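\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\Prm}{\mathrm{P}}
\newcommand{\phis}{\phi_{*}}
\newcommand{\vphis}{\varphi_{*}}
\newcommand{\Ip}{I_{\phi}}
\newcommand{\fIp}{f_{I_\phi}}
\newcommand{\Tphis}{T_{\phis}}
\newcommand{\Hyp}{(\mathbf{H})}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of the asymptotics for densities of exponential functionals of subordinators}
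\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minchev and Savov found the behaviour at infinity of the density, and of all its derivatives, of the exponential functional of a driftless subordinator whose L\'evy measure has \textit{positive increase}. We give a short, self-contained proof of their theorem. An elementary inequality for the argument of a Bernstein function bounds the Mellin transform on a whole vertical line, and the saddle point analysis reduces to one application of dominated convergence. The proof shows that the asymptotics holds for every driftless, potentially killed subordinator, and that positive increase alone makes the density analytic in a cone.
\end{abstract}

\section{Introduction and motivation}\label{sec:intro}

Let $\xi$ be a driftless, potentially killed subordinator with Laplace exponent $\phi$, and consider
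\[
\Ip=\int_0^\infty e^{-\xi_s}\,\D s .
\]
Denote by $\fIp$ its density and by $\vphis$ the inverse of $\phis(x)=x/\phi(x)$. Under a condition on the L\'evy measure known as \textit{positive increase}, Minchev and Savov \cite[Theorem 3.1]{MS} proved that, for every $n\geq0$ and with an explicit constant $C$,
\begin{equation}\label{eq:intro}
\fIp^{(n)}(x)\sim \frac{C\vphis^n(x)\sqrt{\vphis'(x)}}{x^n}\,e^{-\int_{\phis(1)}^x\frac{\vphis(y)}{y}\D y},\qquad x\to\infty .
\end{equation}
Under one further condition they showed that $\fIp$ is analytic in a cone. The purpose of this paper is to give a simpler proof of both statements. It turns out that \eqref{eq:intro} needs no condition on the L\'evy measure, and that the analyticity needs only positive increase.

General accounts of exponential functionals and their applications are given in \cite{BY,Survey}. For subordinators, the tail of $\Ip$ was found on the logarithmic scale by Rivero \cite{Rivero} and by Haas and Rivero \cite{HR}, and on the real scale for some compound Poisson processes by Maulik and Zwart \cite{MZ}. We know of two proofs of \eqref{eq:intro}. The one in \cite{MS} applies the saddle point method to the Mellin transform of $\Ip$. It cuts the contour into three regions and controls the outermost through estimates of oscillatory integrals of the L\'evy tail. The independent proof of Haas \cite{Haas} iterates an integral equation for the hazard rate. It treats $n=0$ without killing and leaves the constant implicit, but it also gives an error term, which we do not pursue. Both proofs use positive increase, and it is suggested in \cite[Remark 3.2]{MS} and \cite[Section 3.2.5]{Survey} that the condition may be necessary.

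From \cite{MS} we keep the use of Mellin inversion and the choice of the line $\Re z=\vphis(x)$. We also use the Stirling type formula for Bernstein--gamma functions developed in \cite{PS,BS,MS}, and we include a short proof of it. The new ingredient is the bound
\begin{equation}\label{eq:introbound}
\frac{\big|\Eb\big[\Ip^{a-1+ib}\big]\big|}{\Eb\big[\Ip^{a-1}\big]}\leq e\Big(1+\frac{b^2}{a^2}\Big)^{-h(a)/2},\qquad h(a)=a\Big(1-\frac{a\phi'(a)}{\phi(a)}\Big),
\end{equation}
valid for all $a>1$ and $b\in\R$. It follows from $\Re\phi(a+ib)\geq\phi(a)$ and $|\Im\phi(a+ib)|\leq|b|\phi'(a)$. Positive increase says that $h$ grows linearly. We need only $h(a)\to\infty$, which always holds in the absence of drift. With \eqref{eq:introbound} available, we can take the classical route to local limit theorems: tilt, rescale and apply dominated convergence. See \cite{GLT} for this route in the study of transition densities of subordinators.

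Section \ref{sec:prelim} fixes the notation, Section \ref{sec:main} states the main theorem and Section \ref{sec:examples} gives two examples. The facts about the Mellin transform are stated in Section \ref{sec:results}, the proofs are in Section \ref{sec:proofs}, and Appendix \ref{sec:append} collects elementary inequalities for Bernstein functions. No result from the works cited above is used without proof.

\section{Preliminaries}\label{sec:prelim}

Let $\xi$ be a subordinator with drift $d\geq0$ and L\'evy measure $\mu$, sent to $+\infty$ at rate $q\geq0$. Write $\bar\mu(y)=\mu((y,\infty))$. For $\Re z>0$ we have $\Eb[e^{-z\xi_t}]=e^{-t\phi(z)}$, where
\begin{equation}\label{eq:Bern}
\phi(z)=q+dz+\int_0^\infty(1-e^{-zy})\,\mu(\D y)
=z\Big(d+\int_0^\infty e^{-zy}\big(q+\bar\mu(y)\big)\D y\Big).
\end{equation}
We always exclude the deterministic case in which $q=0$ and $\mu=0$. Since $\Re\phi(z)>0$ for $\Re z>0$, on this half-plane we may define, with principal logarithms,
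\begin{equation}\label{eq:ell}
\phis(z):=\frac{z}{\phi(z)},\qquad \ell(z):=\log z-\log\phi(z),
\end{equation}
so that $e^{\ell}=\phis$. By the second expression in \eqref{eq:Bern}, $\phis$ has a positive derivative on $(0,\infty)$ and tends to $1/d\in(0,\infty]$ at infinity. Its inverse is denoted by $\vphis$. For $a>0$ we put
\begin{equation}\label{eq:h}
h(a):=a^2\ell'(a)=a\Big(1-\frac{a\phi'(a)}{\phi(a)}\Big).
\end{equation}

The Mellin transform $\M(z):=\Eb[\Ip^{z-1}]$ satisfies the recurrence of Carmona, Petit and Yor \cite{CPY},
\begin{equation}\label{eq:rec}
\M(a+1)=\phis(a)\M(a)\quad\text{for }a\geq1,\qquad \M(1)=1 .
\end{equation}
We recall the argument. As $\Eb[\Ip]=1/\phi(1)$, the function $J_t=\int_t^\infty e^{-\xi_s}\D s$ is almost surely finite and decreases to $0$. Hence $\Ip^a=a\int_0^\infty e^{-\xi_t}J_t^{a-1}\D t$. Moreover, $J_t=e^{-\xi_t}I'$ with $I'$ a copy of $\Ip$ independent of $\xi_t$, and taking expectations gives \eqref{eq:rec}. In particular, $\Ip$ has all positive moments, so $\M$ is analytic on $\Re z>1$. By H\"older's inequality, $\ln\M$ is convex on $[1,\infty)$.

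The following assumption is used only for the analyticity of the density.

\textbf{Assumption $\Hyp$}: $d=0$ and
\begin{equation}\label{eq:H}
\delta:=\liminf_{a\to\infty}\frac{h(a)}{a}=1-\limsup_{a\to\infty}\frac{a\phi'(a)}{\phi(a)}>0 .
\end{equation}
This is the positive increase assumption of \cite{MS,Haas}. In \cite{MS} it is also given an equivalent form in terms of $\bar\mu$, and Proposition \ref{prop:PI} verifies that this form implies \eqref{eq:H}.

\section{Main results}\label{sec:main}

Set $\Prm(u):=(u-\lfloor u\rfloor)\big(1-(u-\lfloor u\rfloor)\big)$ and
\begin{equation}\label{eq:T}
\Tphis:=\frac12\int_1^\infty \Prm(u)\bigg(\frac1{u^2}-\Big(\frac{\phi'(u)}{\phi(u)}\Big)^2+\frac{\phi''(u)}{\phi(u)}\bigg)\D u=-\frac12\int_1^\infty\Prm(u)\ell''(u)\,\D u .
\end{equation}
The integral converges absolutely by Proposition \ref{prop:A}(\ref{it:2}).

\begin{theorem}\label{thm:main}
Let $d=0$ and $q\geq0$. Then $\Ip$ has an infinitely differentiable density $\fIp$ on $(0,\infty)$ and, for every $n\in\N_0$, as $x\to\infty$,
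\begin{equation}\label{eq:main}
\fIp^{(n)}(x)\sim\frac{C\vphis^n(x)\sqrt{\vphis'(x)}}{x^n}\,e^{-\int_{\phis(1)}^x\frac{\vphis(y)}{y}\D y},
\qquad C=\frac{(-1)^ne^{-\Tphis}}{\sqrt{2\pi\phis(1)}} .
\end{equation}
In particular, $\fIp^{(n)}$ is ultimately decreasing for even $n$ and ultimately increasing for odd $n$. If $\Hyp$ holds, then $\fIp$ extends analytically to the cone $\{\zeta\neq0:|\arg\zeta|<\frac{\delta}{2}\ln2\}$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains \cite[Theorem 3.1]{MS}. There, $\Hyp$ is assumed for \eqref{eq:main}, and the analyticity is proved in an unspecified cone under $\Hyp$ together with $\limsup_{x\to0+}\bar\mu(2x)/\bar\mu(x)<1$.

In the arXiv version of \cite{MS}, the integral for $\Tphis$ is displayed without the factor $1/2$. This is a misprint: the constant is defined there as the limit of a remainder $E_{\phis}$ which does carry this factor. The example in Section \ref{sec:killing} confirms \eqref{eq:T}.
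\end{remark}

\begin{remark}
The proof gives two further statements with no extra work. First, integrating \eqref{eq:MB} below with $n=0$ over $(x,\infty)$ replaces $x^{-z}$ by $x^{1-z}/(z-1)$. The ratio $(a-1)/(z-1)$ has modulus at most $1$ and tends to $1$ in the limit taken there, so $\Pb(\Ip>x)\sim x\fIp(x)/\vphis(x)$.

Second, the proof of \eqref{eq:main} uses $d=0$ only to ensure that $h(a)\to\infty$ and to identify the limit $a\to\infty$ with $x=\phis(a)\to\infty$. If $d>0$ and $\mu$ has infinite mass, then still $h(a)\to\infty$ by Proposition \ref{prop:A}(\ref{it:4}), and so \eqref{eq:main} holds as $x\uparrow1/d$.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Pure killing}\label{sec:killing}
If $\phi\equiv1$, then $\Ip$ is a standard exponential variable and $\phis(x)=\vphis(x)=x$. Integrating by parts twice on each interval $[k,k+1]$ gives
\[
\frac12\int_1^N\frac{\Prm(u)}{u^2}\,\D u=\Big(N+\frac12\Big)\ln N-N+1-\ln N!
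\]
for integer $N$. Hence $\Tphis=1-\frac12\ln(2\pi)$, and the right-hand side of \eqref{eq:main} is exactly $(-1)^ne^{-x}$.

\subsection{A subordinator without positive increase}
Let $\phi(z)=z/\ln(1+z)$. This is a complete Bernstein function, because $\ln(1+z)$ is one \cite[Proposition 7.1]{SSV}, and it has no drift. Here $h(a)\sim a/\ln a$, so $\Hyp$ fails. Since $\vphis(x)=e^x-1$, Theorem \ref{thm:main} gives
\[
\fIp^{(n)}(x)\sim\frac{(-1)^ne^{-\Tphis}}{\sqrt{2\pi\ln2}}\;x^{-n}\exp\bigg(\Big(n+\frac12\Big)x-\int_{\ln2}^x\frac{e^y-1}{y}\,\D y\bigg).
\]

\section{Results on Bernstein--gamma functions}\label{sec:results}

In the terminology of \cite{PS}, $\M=\Gamma/W_\phi$, where $W_\phi$ is the Bernstein--gamma function of $\phi$. We work with $\M$ directly, and we begin with its Stirling type formula.

\begin{lemma}\label{lem:Stirling}
For $\Re z>1$,
\begin{equation}\label{eq:Stirling}
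\M(z)=\sqrt{\phis(1)}\,e^{-\Tphis}\exp\bigg(\int_1^z\ell(w)\,\D w-\frac{\ell(z)}2+R(z)\bigg),
\quad\text{where }|R(z)|\leq\frac1{2\Re z}.
\end{equation}
\end{lemma}

\begin{remark}
Lemma \ref{lem:Stirling} is not new. It is a form of \cite[Lemma 5.1]{MS}, which rests on \cite[Theorem 2.9]{BS} and \cite{PS}; for real $z$ see also \cite{Webster}. We prove it as one does for the gamma function, by the trapezoidal rule and the convexity argument of Bohr and Mollerup.
\end{remark}

The next result carries the simplification. It replaces \cite[Theorem 5.3]{MS} and the splitting of the contour, and it makes no assumption on the L\'evy measure.

\begin{theorem}\label{thm:bound}
For all $a>0$ and $b\geq0$,
\begin{equation}\label{eq:arg}
\Im\ell(a+ib)=\arg\phis(a+ib)\geq\frac{h(a)\,b}{a^2+b^2}.
\end{equation}
For all $a>1$ and $b\in\R$,
\begin{equation}\label{eq:bound}
|\M(a+ib)|\leq e\,\M(a)\Big(1+\frac{b^2}{a^2}\Big)^{-h(a)/2}.
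\end{equation}
\end{theorem}

Choosing $a$ close to $|b|$ turns this polynomial bound into an exponential one.

\begin{corollary}\label{cor:decay}
Under $\Hyp$, $\displaystyle\limsup_{|b|\to\infty}\frac{\ln|\M(2+ib)|}{|b|}\leq-\frac\delta2\ln2$.
\end{corollary}

\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $z=a+ib$ with $a>1$, and $(z)_n=z(z+1)\cdots(z+n-1)$. The function $b\mapsto\M(z)$ is the Fourier transform of the finite measure $e^{(a-1)y}\,\Pb(\ln\Ip\in\D y)$. Whenever $|b|^n\M(z)$ is integrable in $b$, Fourier inversion therefore shows that $\Ip$ has a density of class $C^n$ on $(0,\infty)$, with
\begin{equation}\label{eq:MB}
\fIp^{(n)}(x)=\frac{(-1)^n}{2\pi}\int_{\R}(z)_n\,x^{-z-n}\M(z)\,\D b .
\end{equation}
By \eqref{eq:bound} this is the case if $h(a)>n+1$. Since $h(a)\to\infty$ by Proposition \ref{prop:A}(\ref{it:4}), the density is smooth and \eqref{eq:MB} holds for all large $a$.

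Now take $a=\vphis(x)$. Then $\ell(a)=\ln x$, and $a\to\infty$ as $x\to\infty$. Abbreviate $h=h(a)$ and substitute $b=t/\sqrt{\ell'(a)}=ta/\sqrt h$ in \eqref{eq:MB} to get
\begin{equation}\label{eq:rescaled}
\fIp^{(n)}(x)=\frac{(-1)^na^n}{x^n}\cdot\frac{x^{-a}\M(a)}{\sqrt{\ell'(a)}}\cdot\frac1{2\pi}\int_\R K_a(t)\,\D t,
\qquad K_a(t):=\frac{(z)_n}{a^n}\,e^{-ib\ell(a)}\frac{\M(z)}{\M(a)} .
\end{equation}

\emph{The limit of $K_a$.} Fix $t$ and let $a\to\infty$. Then $b/a=t/\sqrt h\to0$, so $(z)_n/a^n\to1$. By Lemma \ref{lem:Stirling} and Taylor's formula with integral remainder,
\[
e^{-ib\ell(a)}\frac{\M(z)}{\M(a)}
=\exp\bigg(-\int_0^b(b-s)\,\ell'(a+is)\,\D s-\frac i2\int_0^b\ell'(a+is)\,\D s+O(1/a)\bigg).
\]
By Proposition \ref{prop:A}(\ref{it:3}), $\ell'(a+is)\sim\ell'(a)$ uniformly in $|s|\leq|b|$. The first integral is thus $(1+o(1))\,b^2\ell'(a)/2$, which tends to $t^2/2$. The second is $O(|b|\ell'(a))=O(|b|/a)$, which tends to $0$. Hence $K_a(t)\to e^{-t^2/2}$.

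\emph{Domination.} We have $|(z)_n|\leq n!\,|z|^n$ and $|z|^2/a^2=1+t^2/h$. Once $h\geq\max\{2n,4\}$, the bound \eqref{eq:bound} and Bernoulli's inequality give, for all $t\in\R$,
\[
|K_a(t)|\leq e\,n!\Big(1+\frac{t^2}{h}\Big)^{-(h-n)/2}\leq e\,n!\Big(1+\frac{t^2}{h}\Big)^{-h/4}\leq\frac{e\,n!}{1+t^2/4}.
\]
By dominated convergence, $\int_\R K_a(t)\,\D t\to\sqrt{2\pi}$.

\emph{The prefactor.} Differentiating $\ell(\vphis(x))=\ln x$ gives $1/\ell'(a)=x\vphis'(x)$. Integration by parts and the substitution $y=\phis(u)$ give
\[
\int_1^a\ell(u)\,\D u-a\ell(a)=-\ell(1)-\int_1^au\,\ell'(u)\,\D u=-\ln\phis(1)-\int_{\phis(1)}^x\frac{\vphis(y)}y\,\D y .
\]
Therefore, by Lemma \ref{lem:Stirling},
\[
\frac{x^{-a}\M(a)}{\sqrt{\ell'(a)}}\sim\frac{e^{-\Tphis}}{\sqrt{\phis(1)}}\sqrt{\vphis'(x)}\;e^{-\int_{\phis(1)}^x\frac{\vphis(y)}y\D y}.
\]
Inserting this in \eqref{eq:rescaled} proves \eqref{eq:main}. The monotonicity of $\fIp^{(n)}$ follows from the sign in \eqref{eq:main} for $n+1$.

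\emph{Analyticity.} Under $\Hyp$, Corollary \ref{cor:decay} allows us to use \eqref{eq:MB} with $a=2$ and $n=0$. Since $|\zeta^{-2-ib}|=|\zeta|^{-2}e^{b\arg\zeta}$, it also shows that
\[
\frac1{2\pi}\int_\R\zeta^{-2-ib}\M(2+ib)\,\D b
\]
converges locally uniformly on $|\arg\zeta|<\frac\delta2\ln2$. This integral is the required extension.
\end{proof}

It remains to prove the statements of Section \ref{sec:results}.

\begin{proof}[Proof of Lemma \ref{lem:Stirling}]
For $\Re z>0$ define the analytic functions
\[
R(z):=-\frac12\int_0^\infty\Prm(u)\,\ell''(z+u)\,\D u,\qquad
S(z):=\int_1^z\ell(w)\,\D w-\frac{\ell(z)-\ell(1)}2+R(z)-R(1).
\]
Since $0\leq\Prm\leq1/4$, Proposition \ref{prop:A}(\ref{it:2}) gives $|R(z)|\leq1/(2\Re z)$. Also $R(1)=\Tphis$, so the claim is that $\M=e^S$. By the periodicity of $\Prm$ and two integrations by parts,
\[
R(z+1)-R(z)=\frac12\int_0^1u(1-u)\,\ell''(z+u)\,\D u=\frac{\ell(z)+\ell(z+1)}2-\int_z^{z+1}\ell(w)\,\D w .
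\]
Hence $S(z+1)-S(z)=\ell(z)$. By \eqref{eq:rec}, the function $p:=\ln\M-S$ is $1$-periodic on $[1,\infty)$, and $p(1)=0$.

Let $s\in[0,1]$ and let $k\geq2$ be an integer. The convexity of $\ln\M$ and \eqref{eq:rec} give
\[
s\,\ell(k-1)\leq\ln\M(k+s)-\ln\M(k)\leq s\,\ell(k).
\]
As $0<\ell'(u)\leq1/u$, the middle term is $s\ell(k)+O(1/k)$. By the definition of $S$ and the bound on $R$, so is $S(k+s)-S(k)$. Thus $p(1+s)=p(k+s)-p(k)=O(1/k)$, and letting $k\to\infty$ shows that $p\equiv0$. The identity $\M=e^S$ extends to $\Re z>1$ by analyticity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $z=a+ib$ with $b\geq0$. By Proposition \ref{prop:A}(\ref{it:1}), $\Re\phi(z)\geq\phi(a)$ and $\Im\phi(z)\leq b\phi'(a)$. Since $1/a-\phi'(a)/\phi(a)=\ell'(a)>0$, we get
\[
\Im\ell(z)\geq\arctan\frac ba-\arctan\frac{b\phi'(a)}{\phi(a)}
=\int_{b\phi'(a)/\phi(a)}^{b/a}\frac{\D v}{1+v^2}\geq\frac{b\,\ell'(a)}{1+b^2/a^2},
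\]
which is \eqref{eq:arg}. For $a>1$, Lemma \ref{lem:Stirling} and $|\phis(z)|\geq\phis(a)$ now give
\[
\frac{|\M(z)|}{\M(a)}\leq\bigg|\frac{\phis(a)}{\phis(z)}\bigg|^{1/2}\exp\bigg(\frac1a-\int_0^b\Im\ell(a+is)\,\D s\bigg)
\leq\exp\bigg(1-\frac{h(a)}2\ln\Big(1+\frac{b^2}{a^2}\Big)\bigg).
\]
The case $b<0$ follows by conjugation.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:decay}]
The recurrence \eqref{eq:rec} extends analytically to $\Re z>1$. Since $|\phis(a+ib)|\geq\phis(a)$, the ratio $|\M(a+ib)|/\M(a)$ does not decrease when $a$ is replaced by $a+1$; compare the monotonicity in $\Re z$ noted for $W_\phi$ in \cite[Section 2]{Survey}. For $|b|\geq2$ and $k=\lfloor|b|\rfloor$, the bound \eqref{eq:bound} then yields
\[
\frac{|\M(2+ib)|}{\M(2)}\leq\frac{|\M(k+ib)|}{\M(k)}\leq e\,2^{-h(k)/2},
\]
and the claim follows from \eqref{eq:H}.
\end{proof}

\appendix
\section{Auxiliary results on Bernstein functions}\label{sec:append}

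The first two items below are standard; compare \cite[Appendix A]{MS}.

\begin{proposition}\label{prop:A}
Let $z=a+ib$ with $a>0$.
\begin{enumerate}
\item\label{it:1} $\Re\phi(z)\geq\phi(a)$, \ $|\phi(z)-\phi(a)|\leq|b|\phi'(a)$ \ and \ $|\phis(z)|\geq\phis(a)$.
\item\label{it:2} $0<\ell'(a)\leq1/a$ \ and \ $|\ell''(z)|\leq4/a^2$.
\item\label{it:3} $\ell'(z)/\ell'(a)\to1$ as $b/a\to0$, uniformly in $a>0$.
\item\label{it:4} $h(a)\to\infty$ as $a\to\infty$, provided that $d=0$ or $\mu$ has infinite mass.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:Bern}, each of $\phi'$, $-\phi''$ and $1/\phis$ is the Laplace transform of a positive measure on $[0,\infty)$. Its modulus at $z$ is therefore at most its value at $a$. Together with $\Re(1-e^{-zy})\geq1-e^{-ay}$, this proves item \ref{it:1}.

Put $D(z):=\phi(z)-z\phi'(z)$, so that
\[
\ell'(z)=\frac{D(z)}{z\phi(z)},\qquad D'(z)=-z\phi''(z),\qquad
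D(a)=q+\int_0^\infty e^{-ay}\big(e^{ay}-1-ay\big)\mu(\D y)>0 .
\]
Since $e^v-1-v\geq v^2/2$ for $v\geq0$, we have
\begin{equation}\label{eq:D}
a\phi'(a)<\phi(a)\qquad\text{and}\qquad a^2|\phi''(a)|\leq2D(a)\leq2\phi(a).
\end{equation}
Item \ref{it:2} follows from \eqref{eq:D}, from $|\phi(z)|\geq\phi(a)$ and from $\ell''=-z^{-2}+(\phi'/\phi)^2-\phi''/\phi$.

For item \ref{it:3}, we compare each factor of $\ell'(z)=D(z)/(z\phi(z))$ with its value at $a$. By item \ref{it:1} and \eqref{eq:D},
\[
\Big|\frac za-1\Big|=\frac{|b|}a,\qquad
\Big|\frac{\phi(z)}{\phi(a)}-1\Big|\leq\frac{|b|}a,\qquad
\Big|\frac{D(z)}{D(a)}-1\Big|\leq\frac{|b|\,|z|\,|\phi''(a)|}{D(a)}\leq\frac{2|b|\,|z|}{a^2}.
\]

Finally, $h(a)=\phis(a)D(a)$. Both factors are positive and non-decreasing, with limits $1/d$ and $q+\mu((0,\infty))$ respectively. This proves item \ref{it:4}.
\end{proof}

The last proposition serves only to match the two formulations of positive increase. It is one implication of the equivalence in \cite[Proposition A.2]{MS}.

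\begin{proposition}\label{prop:PI}
If $d=0$ and $\liminf_{x\to0+}\int_0^{2x}\bar\mu(y)\D y\big/\int_0^x\bar\mu(y)\D y>1$, then \eqref{eq:H} holds.
\end{proposition}

\begin{proof}
Let $\nu=q+\bar\mu$ and $N(x)=\int_0^x\nu(y)\D y$. By assumption there is $c\in(1,2]$ with $N(2x)\geq cN(x)$ for all small $x$. Since $\nu$ is non-increasing, $\int_0^\infty e^{-ay}\nu(y)\D y\leq N(1/a)+\nu(1/a)/a\leq2N(1/a)$. By \eqref{eq:Bern}, for all large $a$,
\[
\frac{h(a)}a=\frac{\int_0^\infty ay\,e^{-ay}\nu(y)\,\D y}{\int_0^\infty e^{-ay}\nu(y)\,\D y}
\geq\frac{e^{-2}\big(N(2/a)-N(1/a)\big)}{2N(1/a)}\geq\frac{c-1}{2e^2}.\qedhere
\]
\end{proof}

\end{document}
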